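# Sharp Constraints on Finite-time Lyapunov Exponents in Arbitrary Smooth Flows

Claude

*Autonomous unpublished manuscript*

## Abstract

The finite-time Lyapunov exponents and characteristic directions of a chaotic flow obey differential constraints. Existing derivations assume that the exponents converge, and add a growth or genericity assumption on higher derivatives of the flow. Here both assumptions are removed. For every smooth velocity field with bounded derivatives, in any dimension and with any time dependence, the error in each constraint is bounded by an explicit function of the linearized flow, times a factor whose volume integral grows subexponentially. Examples show that the bound is attained, and that the integral cannot be replaced by an $L^p$ norm with $p>1$. In planar incompressible flow the constraint holds almost everywhere if the upper Lyapunov exponent is less than twice the lower one, and it can fail almost everywhere beyond this threshold. For steady, incompressible, nowhere vanishing flows on the three-torus with topological entropy $h>0$, all three constraints hold at rate $h$ on nearly all of the stretching-weighted volume.

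**The stretching of fluid elements cannot vary arbitrarily from point to point. Its gradients are tied to the geometry of the stretching directions by relations that become exponentially accurate in time. These relations have been derived for trajectories whose stretching rates settle down. Finite-time exponents, however, are most useful in aperiodic flows, where nothing need settle down. We prove an inequality that covers all such flows. The accuracy of the relations depends on one feature of the past: the greatest length that each principal axis of a fluid element has reached. On typical trajectories the relations can fail only if an axis is stretched and then substantially shortened, and we determine how much shortening can be tolerated.**

## I. Introduction

The solution of a system of ordinary differential equations maps initial conditions to later states. The singular values of its Jacobian matrix define the finite-time Lyapunov exponents, and the singular vectors define the characteristic directions. Tang and Boozer [1] found a differential constraint relating these fields in two dimensions. Thiffeault and Boozer [2] obtained three constraints in three dimensions, assuming that the terms of the Ricci tensor in Lagrangian coordinates grow more slowly than the inverse square of the smallest singular value. That hypothesis concerns third derivatives of the flow map, and it was supported numerically.

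Thiffeault [3,4] later derived constraints in every dimension from the symmetry of the Hessian, and predicted their convergence rates. His analysis assumes distinct limiting exponents and, as he points out in Ref. 3, is formal. Rigorous estimates for derivatives of the characteristic directions are available for surface maps under hyperbolicity conditions along the orbit [5,6].

All of this work presupposes a regular history of stretching. The multiplicative ergodic theorem supplies one for almost every point of an invariant measure. An aperiodic flow has no stationary statistics to which that theorem applies, and even in steady dissipative systems the exponents can fail to converge on a set of positive volume [7].

In this paper we bound the errors in all the constraints with no hypothesis on the dynamics. The proof approximates the flow by polynomials on small pieces, an idea due to Yomdin [8]. Burguet [9] and Ben Ovadia and Burguet [10] used that idea to control the distortion of evolving disks, and Taylor approximation along orbit segments also appears in Ref. 11. The estimate needed here is an integral bound, with respect to initial volume, for derivatives of the Jacobian matrix in all directions at once.

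Section II states the main result and reduces it to this integral bound, which is proved in Sec. III. Section IV derives sharp thresholds in two dimensions. Section V treats the three constraints of Ref. 2, including a version for periodic and steady flows that makes no reference to the past. Section VI compares the results with earlier predictions.

## II. Stretching and Distortion in Lagrangian Coordinates

Let $v(x,t)$ be a velocity field on $\mathbb R^n$, smooth in $x$ and piecewise continuous in $t\ge0$. Our only assumption is

$$\sup_{x,t}\|D_x^jv\|\le R_j<\infty\qquad(j\ge1).\tag{2.1}$$

We write $R=R_1>0$. The field may be compressible. A system with an absorbing ball, such as the Lorenz model, is covered after a cutoff.

Let $\varphi_{s,t}$ be the flow map from time $s$ to time $t$, and let $A=A_t(\xi)=D\varphi_{0,t}(\xi)$. Its singular value decomposition is

$$Ae_i=\sigma_i\,\omega_i,\qquad \sigma_1\ge\dots\ge\sigma_n>0,\tag{2.2}$$

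with orthonormal frames $e_i$ and $\omega_i$. The $e_i$ are the characteristic directions, and $\lambda_i=t^{-1}\ln\sigma_i$ are the finite-time exponents. Statements about the frames refer to points where the $\sigma_i$ are distinct, so that the frames are locally smooth. We write $\partial_w$ for the $\xi$-derivative along $w$, and $\partial_j$ when $w=e_j$.

The *residuals* of the constraints are

$$H_{ijk}=e_i\cdot[e_j,e_k]+\delta_{ij}\,\partial_k\ln\sigma_i,\qquad i\le j<k,\tag{2.3}$$

where $[e_j,e_k]=\partial_je_k-\partial_ke_j$. A constraint asserts that a residual tends to zero. The cases $i=j$ and $i<j$ are the Type I and Type II constraints of Refs. 3 and 4.

Define the *peak stretching* and the *gap factors* by

$$M(w)=\max_{0\le s\le t}|A_sw|,\qquad M_j=M(e_j),\qquad \gamma_{ij}=\frac{\sigma_j}{\sigma_i-\sigma_j}\ \ (i<j),\qquad\gamma_{ii}=0.\tag{2.4}$$

In $M_j$ the vector $e_j$ is the one belonging to the final time $t$. These quantities depend only on the linearized flow along one trajectory.

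**Theorem 1.** *Under assumption (2.1) there is a function $Q_t(\xi)\ge0$ such that*

$$|H_{ijk}|\le Q_t\,(\gamma_{ik}M_j+\gamma_{ij}M_k)\tag{2.5}$$

*and, for every bounded measurable set $\Omega$ and every $\varepsilon>0$,*

$$\int_\Omega Q_t\,d\xi\le Ce^{\varepsilon t}\qquad(t\ge0).\tag{2.6}$$

*The constant depends only on $n$, $\Omega$, $\varepsilon$ and the $R_j$. Moreover, $\limsup_{t\to\infty}t^{-1}\ln Q_t(\xi)\le0$ for Lebesgue almost every $\xi$.*

We take for $Q_t$ the *distortion*

$$Q_t=\max_{1\le k\le n}\ \sup_{w\ne0}\frac{\|\partial_w(\wedge^kA)\|}{\|\wedge^kA\|\,M(w)},\tag{2.7}$$

where $\wedge^kA$ is the matrix of $k\times k$ minors, whose operator norm is $\sigma_1\cdots\sigma_k$.

To prove (2.5), we start from the symmetry of the Hessian, as in Ref. 3. It gives $\partial_j(\sigma_k\omega_k)-\partial_k(\sigma_j\omega_j)=A[e_j,e_k]$. The component along $\omega_i$ is

$$\sigma_iH_{ijk}=\sigma_k\,\omega_i\cdot\partial_j\omega_k-\sigma_j\,\omega_i\cdot\partial_k\omega_j.\tag{2.8}$$

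Fix $w$, put $a_{ij}=\omega_i\cdot(\partial_wA)e_j$, and let $i<j$. Express $A$ in the singular bases frozen at the point considered. The minor with rows $1,\dots,i-1,j$ and columns $1,\dots,i$ has derivative $\sigma_1\cdots\sigma_{i-1}a_{ji}$. Exchanging rows and columns gives $a_{ij}$ instead. Hence

$$|a_{ij}|,\ |a_{ji}|\le Q_t\,\sigma_i\,M(w).\tag{2.9}$$

Differentiating $AA^T\omega_j=\sigma_j^2\omega_j$ now yields

$$|\omega_i\cdot\partial_w\omega_j|=\frac{|\sigma_ja_{ij}+\sigma_ia_{ji}|}{\sigma_i^2-\sigma_j^2}\le\frac{\sigma_i}{\sigma_i-\sigma_j}\,Q_t\,M(w).$$

Substitution in (2.8) proves (2.5), since $\omega_i\cdot\partial_k\omega_i=0$.

The last assertion of the theorem follows from (2.6). For integer times, use Markov's inequality and the Borel–Cantelli lemma. For $t\le t'\le t+1$, the chain rule gives $Q_{t'}\le C(1+Q_t)$.

Theorem 1 contains the usual setting as a special case. If the $\lambda_i(\xi,t)$ converge, there is a positive-definite matrix $\Lambda$ with $\|A_t\Lambda^{-t}\|+\|\Lambda^tA_t^{-1}\|=e^{o(t)}$ [12]. Since $|\Lambda^sw|^2$ is convex in $s$, it follows that

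$$M_j\le e^{o(t)}\,\bar\sigma_j,\qquad\bar\sigma_j:=\max(1,\sigma_j).\tag{2.10}$$

Thus, at almost every point where the exponents have distinct limits, $H_{ijk}$ decays exponentially whenever $\lim\lambda_k<0$.

## III. The Mean Distortion

We now prove (2.6). The time interval is cut into a fixed number of blocks. Each block defines a metric that records the stretching accumulated so far. We show inductively that the relevant functions vary slowly in these metrics, on average.

We may assume that $t$ is large. Constants $C,c>0$ are independent of $t$ and of position. Each $t$ is treated separately, and $v$ enters only through (2.1), which gives the stated uniformity.

### Metrics and radii

Differentiating the equation of motion and applying Gronwall's inequality inductively gives $\|D^j\varphi_{s,s+\tau}\|\le C_je^{jR\tau}$ for $j\ge1$. Fix an integer $N$ and put $\kappa=R/N$. With $X_l=\varphi_{0,lt/N}$, we have

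$$X_{l+1}=f_l\circ X_l,\qquad\|D^jf_l\|\le C_je^{j\kappa t}\quad(j\ge1).\tag{3.1}$$

For $0\le l\le N$, let $Z_l=(X_0,\dots,X_l)$. Define a Riemannian metric by $|w|_l=|DZ_l\,w|$, and let $B_l(\xi,b)$ denote its open balls. Since $X_0(\xi)=\xi$, we have $|w|=|w|_0\le|w|_1\le\cdots$. In particular, these metrics are complete.

Let $\mathcal A_l$ consist of the $t$-dependent functions $g=\Psi\circ Z_l$ for which

$$\sup|D^j\Psi|\le C_je^{(K+j\kappa)t}\qquad(j\ge0),\tag{3.2}$$

where $K$ may depend on $g$ but not on $j$ or $t$. This class contains $\mathcal A_{l-1}$ and is closed under sums and products. By (3.1), the entries of $DZ_l$ lie in $\mathcal A_{l-1}$ for $l\ge1$. The chain rule then shows that $\mathcal A_l$ is closed under $\xi$-differentiation.

For a finite set $\mathcal G\subset\mathcal A_l$, let $\rho_{l,\mathcal G}(\xi)$ be the largest $\rho\le e^{-\kappa t}$ such that

$$|\partial_wg|\le\rho^{-1}(1+|g|)\,|w|_l\quad\text{on }B_l(\xi,\rho),\quad\text{for all }g\in\mathcal G\text{ and all }w.\tag{3.3}$$

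This radius has three elementary properties.

1. It is 1-Lipschitz in the $l$th metric, by the triangle inequality.
2. It is at least $ce^{-K't}$ for some $K'$, because the first derivatives of each $g$ belong to $\mathcal A_l$.
3. On $B_l(\xi,\rho/4)$, each $1+|g|$ is within a factor $e^{1/4}<4/3$ of its value at $\xi$.

### Local coordinates

**Lemma 1.** *Let $1\le l\le N$ and $r\ge2$. There is a finite set $\mathcal G_-\subset\mathcal A_{l-1}$ with the following property. For each $\xi$, with $\rho_-=\rho_{l-1,\mathcal G_-}(\xi)$, there is a smooth embedding $\chi:\{|y|<c\rho_-\}\to\mathbb R^n$ such that $\chi(0)=\xi$ and*

*(a) $|w|\le|D\chi\,w|_l\le C_0|w|$ for all $w$;*

*(b) $|\det D\chi|$ varies by at most a factor of 4;*

*(c) $|D^j(Z_l\circ\chi)|\le C\rho_-^{1-j}$ for $1\le j\le r$.*

For $l=0$ the same conclusions hold with $\rho_-=e^{-\kappa t}$ and $\chi(y)=\xi+y$.

*Proof.* Let $z_a$ be the components of $Z_l$. For each set $I$ of $n$ indices, put $\Delta_I=\det(\partial z_I/\partial\xi)\in\mathcal A_{l-1}$. Where $\Delta_I\neq0$, let $V_1,\dots,V_n$ be the coordinate vector fields of the local coordinates $z_I$. The components of $\Delta_IV_i$ lie in $\mathcal A_{l-1}$. By induction on the length of the multi-index $\alpha\ne0$,

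$$V^\alpha z_a=\frac{p_{I,\alpha,a}}{\Delta_I^{2|\alpha|-1}},\qquad p_{I,\alpha,a}\in\mathcal A_{l-1}.\tag{3.4}$$

Let $\mathcal G_-$ contain all the $\Delta_I$ and all the $p_{I,\alpha,a}$ with $|\alpha|\le r$.

Given $\xi$, choose $I$ to maximize $\Delta=|\Delta_I(\xi)|$. The components of $X_0$ give a determinant equal to one, so $\Delta\ge1$. The ball $U=B_l(\xi,\rho_-/4)$ lies inside $B_{l-1}(\xi,\rho_-/4)$. Property 3 therefore gives, on $U$,

$$|\Delta_I|\ge\Delta/2,\qquad|\Delta_J|\le2\Delta\quad\text{for all }J.\tag{3.5}$$

By Cramer's rule, $|V_iz_a|\le4$ on $U$. Hence $|\sum y^iV_i|_l\le C_0|y|$, and in particular $|V_i|_{l-1}\le C_0$.

We may thus apply (3.3), at level $l-1$ and with $w=V_i$, to $p_{I,\alpha,a}$ and $\Delta_I$. Since $|\Delta_I|\ge1/2$, the quotient rule in (3.4) gives

$$|V_iV^\alpha z_a|\le C\rho_-^{-1}(1+|V^\alpha z_a|).$$

As $\rho_-\le1$, induction yields $|V^\alpha z_a|\le C\rho_-^{1-|\alpha|}$ on $U$ for $1\le|\alpha|\le r$.

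For $|y|<\rho_-/(4C_0)$, let $\chi(y)$ be the point reached from $\xi$ by following $\sum y^iV_i$ for unit time. The path has length at most $C_0|y|$, so it stays in a compact subset of $U$. We have $z_I(\chi(y))=z_I(\xi)+y$. Thus $\chi$ is an embedding and $\partial\chi/\partial y^i=V_i$. This proves (a) and (c), and (3.5) gives (b). ∎

We shall use one consequence of (a). If the Euclidean ball of radius $b$ about $y$ lies in the domain of $\chi$, its image contains $B_l(\chi(y),b)$. Indeed, a path from $\chi(y)$ that leaves the image has length at least $b$.

### Polynomials

**Lemma 2.** *Let $p$ be a polynomial of degree less than $r$ on $\mathbb R^n$, and let $0<\tau\le1$. For all $y$ in the unit ball outside a set of volume at most $C(n,r)\tau$,*

$$|Dp(y')|\le\tau^{-1}|p(y')|\qquad\text{whenever }|y'-y|<\tau.$$

*Proof.* Put $L=1/(4n\tau)$, and let $q$ be a polynomial of degree less than $r$. On a line parallel to the $i$th axis, $|\partial q/\partial y^i|>L|q|$ is possible only within distance $r/L$ of a complex zero of the restriction of $q$. It is impossible if that restriction vanishes identically. By Fubini's theorem, the inequality holds on a subset of the unit ball of volume at most $C/L$.

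Remove these subsets for every $i$ and every $q=\partial^\alpha p$. At a remaining point, $|\partial^\alpha p(y)|\le L^{|\alpha|}|p(y)|$ for all $\alpha$. For $|y'-y|<\tau$, Taylor's formula gives

$$|p(y')|\ge(2-e^{1/4})|p(y)|,\qquad|Dp(y')|\le\sqrt n\,Le^{1/4}|p(y)|.$$

These imply the claim. ∎

### The induction

Fix $l$, a finite set $\mathcal G\subset\mathcal A_l$, and $\delta>0$. Let $K$ serve in (3.2) for all of $\mathcal G$, and choose $r\ge2$ with $r\delta>K$. Write $\rho=\rho_{l,\mathcal G}$, and let $\rho_-$ be the function supplied by Lemma 1. We claim that

$$\int_\Omega\frac{d\xi}{\rho}\le Cte^{\delta t}\int_{\Omega'}\frac{d\xi}{\rho_-},\tag{3.6}$$

where $\Omega'$ is the Euclidean unit neighborhood of $\Omega$.

For $\xi\in\Omega$, set $b=b(\xi)=e^{-\delta t}\rho_-(\xi)$ and $\psi(y)=\chi(by)$. For large $t$ this is defined on $|y|<3$. Let $g\in\mathcal G$. The chain rule, (3.2), Lemma 1(c) and $\rho_-\le e^{-\kappa t}$ give

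$$|D^r(g\circ\psi)|\le Cb^r\sum_{k=1}^re^{(K+k\kappa)t}\rho_-^{k-r}\le Ce^{(K-r\delta)t}.$$

For large $t$, therefore, $g\circ\psi$ differs from its Taylor polynomial of degree $r-1$ by at most one on $|y|<2$, both in value and in gradient.

Apply Lemma 2 to these finitely many polynomials. For $y$ in the unit ball outside a set of volume $C\tau$, we obtain

$$|D(g\circ\psi)|\le2\tau^{-1}(1+|g\circ\psi|)$$

throughout the ball of radius $\tau$ about $y$. The image of that ball contains $B_l(\psi(y),b\tau)$. By Lemma 1(a) and the definition of $\rho$, it follows that $\rho(\psi(y))\ge b\tau/2$.

Thus $F=b/(\rho\circ\psi)$ satisfies $\operatorname{vol}\{|y|<1:F>u\}\le C/u$ for $u\ge2$. Property 2 gives $F\le Ce^{K't}$. Integrating the distribution function, we find $\int_{|y|<1}F\,dy\le Ct$.

Now $B_l(\xi,b)\subset\psi(\{|y|<1\})$, whereas $B_l(\xi,b/5)\supset\psi(\{|y|<1/(5C_0)\})$. Lemma 1(b) therefore gives

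$$\int_{B_l(\xi,b)}\frac1\rho\le\frac{Ct}{b}\operatorname{vol}B_l(\xi,b/5)\le Cte^{\delta t}\int_{B_l(\xi,b/5)}\frac1{\rho_-}.\tag{3.7}$$

All volumes here are Euclidean. The last step uses $\rho_-\le2\rho_-(\xi)$ on the smaller ball, which follows from Property 1.

The Vitali covering lemma, applied in the $l$th metric, selects countably many disjoint balls $B_l(\xi,b(\xi)/5)$ whose fivefold enlargements cover $\Omega$. The selected balls lie in $\Omega'$. Summing (3.7) proves (3.6).

Applying (3.6) successively for $l=N,\dots,0$, we obtain, for every finite $\mathcal G\subset\mathcal A_N$,

$$\int_\Omega\frac{d\xi}{\rho_{N,\mathcal G}}\le C\,(te^{\delta t})^{N+1}e^{Rt/N}.\tag{3.8}$$

The factor $e^{Rt/N}$ occurs only once, at $l=0$. This is why the estimate improves as $N$ increases.

Finally, let $\mathcal G$ consist of all minors of $A$, each multiplied by $e^{nRt}$. We have $e^{nRt}\|\wedge^kA\|\ge1$ and $|w|_N\le\sqrt{N+1}\,M(w)$. Hence (3.3) implies $Q_t\le C/\rho_{N,\mathcal G}$. Choose $N$ with $R/N<\varepsilon/2$, and then $\delta$ with $(N+1)\delta<\varepsilon/2$. Equation (3.8) gives (2.6), and Theorem 1 is proved.

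## IV. Thresholds for Two-dimensional Systems

In the plane there is one residual. With $\hat{\mathbf s}=e_2$, it is

$$H=H_{112}=\nabla\cdot\hat{\mathbf s}+\hat{\mathbf s}\cdot\nabla\lambda_1t,$$

the quantity studied in Refs. 1 and 2. For an incompressible flow, Theorem 1 becomes

$$|H|\le Q_t\,\frac{M_1}{\sigma_1^2-1}.\tag{4.1}$$

We draw two consequences and then show that both are sharp.

First, let $\lambda^-(\xi)$ and $\lambda^+(\xi)$ be the lower and upper limits of $\lambda_1(\xi,t)$. At almost every point with $\lambda^->0$, the inequality $M_1\le\max_{s\le t}\sigma_1(s)$ gives

$$\limsup_{t\to\infty}\frac1t\ln|H|\le\lambda^+-2\lambda^-.\tag{4.2}$$

The constraint thus holds with exponential accuracy when $\lambda^+<2\lambda^-$.

Second, suppose the eigenvalues of the rate-of-strain tensor $(Dv+Dv^T)/2$ lie in $[-S,S]$. Then $|A_se_j|$ is bounded both by $e^{Ss}$ and by $\sigma_je^{S(t-s)}$. In any dimension, therefore,

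$$M_j\le(\sigma_je^{St})^{1/2}.\tag{4.3}$$

For $0<\lambda<S$, Eq. (4.1) now gives

$$\int_{\Omega\cap\{\lambda_1\ge\lambda\}}|H|\,d\xi\le Ce^{\varepsilon t}e^{(S-3\lambda)t/2}.\tag{4.4}$$

So the constraint holds in the mean where the finite-time exponent exceeds one third of the strain bound by a fixed margin, whatever the earlier history.

For the examples we use linear strain along the coordinate axes, interrupted by *kicks* $v=(0,\zeta\sin x_1)$ of unit duration, with $0<\zeta\le1$. The flow map has the form

$$x_1=\alpha\xi_1,\qquad x_2=\frac{\xi_2+G(\xi_1)}{\alpha},\qquad A=\begin{pmatrix}\alpha&0\\ \alpha q&1/\alpha\end{pmatrix},\qquad q=\frac{G'}{\alpha^2}.$$

A kick applied when the stretching factor equals $\beta$ adds $\zeta\beta\sin\beta\xi_1$ to $G$.

The angle $\theta$ of $\omega_1$ satisfies $\tan2\theta=2q/(1-q^2-\alpha^{-4})$, so

$$\frac{d\theta}{dq}=\frac{1+q^2-\alpha^{-4}}{(1-q^2-\alpha^{-4})^2+4q^2}.$$

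As $\alpha\to\infty$, the vector $e_1$ tends to the first axis and $\sigma_1^2\sim\alpha^2(1+q^2)$, uniformly in $q$. Equation (2.8) says that $|H|=\sigma_1^{-2}|\partial_{e_1}\theta|$. Hence

$$|H|=(1+o(1))\,\frac{|q'|}{\alpha^2(1+q^2)^2}.\tag{4.5}$$

Below, $\asymp$ means equality up to bounded positive factors, and $\Omega$ is a square.

*One kick.* Stretch to $\beta$, kick, and compress to a final factor $\alpha$, with $\alpha$ and $\beta/\alpha$ exponentially large in $t$. Then $q=\zeta(\beta/\alpha)^2\cos\beta\xi_1$. Where $|q|\le1$, all intermediate Jacobians have norm $O(\beta)$. At such points $M_1\asymp\beta$ and $\gamma_{12}M_1\asymp\beta/\alpha^2$.

With $\zeta=(\alpha/\beta)^2$, Eq. (4.5) gives

$$|H|\asymp\gamma_{12}M_1\,|\sin\beta\xi_1|.$$

Thus (4.1) is attained on most of $\Omega$, with a constant in place of $Q_t$. Straining at rates $\pm S$ allows $\alpha=e^{\lambda t}$ and $\beta\asymp e^{(S+\lambda)t/2}$, which attains the exponent in (4.4).

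With $\zeta=1$, put $J=(\beta/\alpha)^2$. The set $|q|\le1$ has area $\asymp1/J$, and on it $|H|/(\gamma_{12}M_1)\asymp J$. The integral of the $p$th power of this ratio is at least $cJ^{p-1}$. Hence (2.6) fails in $L^p$ for every $p>1$, for any choice of $Q_t$ satisfying (2.5).

*Repeated kicks.* Let $0<\lambda^-<\lambda^+$ and $S>2\lambda^+$. Choose times $s_k$ with $s_1$ and all the ratios $s_{k+1}/s_k$ sufficiently large. Arrange that $\alpha(s_k)=\beta_k:=e^{\lambda^+s_k}$. Kick at that time, and then compress at rate $S$ until the time $t_k$ at which $\alpha=\alpha_k:=e^{\lambda^-t_k}$. Stretch at a constant rate from $t_k$ to $s_{k+1}$. Give the $k$th kick the amplitude $(\alpha_k/\beta_k)^2$.

This defines a single flow satisfying (2.1). Each completed kick contributes $(\alpha_k/\alpha)^2\cos\beta_k\xi_1$ to $q$, and $\alpha\ge\alpha_k$ after time $s_k$. So $q$ stays bounded and $\sigma_1\asymp\alpha$. Every trajectory therefore has lower exponent $\lambda^-$ and upper exponent $\lambda^+$.

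At time $t_k$ we have $q'=-\beta_k\sin\beta_k\xi_1+O(\beta_{k-1})$. By the Borel–Cantelli lemma, almost every $\xi_1$ satisfies $|\sin\beta_k\xi_1|\ge k^{-2}$ for large $k$. Since $s_k/t_k\to(S+\lambda^-)/(S+\lambda^+)$, Eq. (4.5) gives, almost everywhere,

$$\limsup_{t\to\infty}\frac1t\ln|H|\ge\lambda^+\frac{S+\lambda^-}{S+\lambda^+}-2\lambda^-.$$

The right side tends to that of (4.2) as $S\to\infty$. For any $\lambda^+>2\lambda^->0$ there is consequently a flow that stretches exponentially along every trajectory, but whose residual is unbounded along almost every trajectory.

## V. The Three-dimensional Constraints

Write $(e_1,e_2,e_3)=(\hat{\mathbf u},\hat{\mathbf m},\hat{\mathbf s})$, oriented positively. The residuals are the three expressions of Ref. 2, and Theorem 1 reads

$$|\hat{\mathbf u}\cdot\nabla\times\hat{\mathbf m}-\hat{\mathbf s}\cdot\nabla\lambda_2t|=|H_{223}|\le Q_t\,\gamma_{23}M_2,\tag{5.1}$$

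$$|\hat{\mathbf m}\cdot\nabla\times\hat{\mathbf u}+\hat{\mathbf s}\cdot\nabla\lambda_1t|=|H_{113}|\le Q_t\,\gamma_{13}M_1,\tag{5.2}$$

$$|\hat{\mathbf u}\cdot\nabla\times\hat{\mathbf u}|=|H_{123}|\le Q_t\,(\gamma_{13}M_2+\gamma_{12}M_3).\tag{5.3}$$

All three constraints hold exponentially at almost every point where (2.10) holds and $\lambda_1-\lambda_2$, $\lambda_2-\lambda_3$ and $-\lambda_3$ have positive lower limits. The exponents need not converge. Alternatively, (4.3) gives bounds involving only $S$ and the exponents at time $t$.

### Sharpness of the helicity bound

Take $a_1\gg a_2\gg\mu\ge1\gg a_3$, where each $\gg$ denotes a ratio exponential in $t$. Stretch the axes monotonically by $(a_1,a_2,\mu)$. Apply $v=(0,\sin x_1\sin x_3,0)$ for unit time, and then compress the third axis to the factor $a_3$. The flow map is

$$x=(y_1,\ a_2\xi_2+\sin y_1\sin y_3,\ a_3\xi_3),\qquad y_1=a_1\xi_1,\quad y_3=\mu\xi_3.$$

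The minors of $A$ show that $\sigma_i\asymp a_i$. From $|Ae_j|=\sigma_j$ we get $|\partial_jy_1|\le\sigma_j$ and

$$e_3=\big(O(a_3/a_1),\,O(\mu/a_2),\,\pm1+o(1)\big).$$

Following these vectors through the three stages gives $M_3\asymp\mu$ and $M_2\asymp a_2$. From $|A^T\omega_3|=\sigma_3$ we see that $\omega_3$ tends to the third axis.

Put $q=\cos y_1\sin y_3$. As a function of $(y_1,y_3)$, the matrix $A/a_1$ converges in $C^1$ to a matrix whose only nonzero column is $(1,q,0)$. Hence $\omega_1\to(1,q,0)/\sqrt{1+q^2}$ in $C^1$. It follows that $\partial_2\omega_1=O(a_2)$ and that (2.8) reduces to

$$|H_{123}|=\frac{\sigma_2\,\mu}{\sigma_1}\left(\frac{|\cos y_1\cos y_3|}{1+q^2}+o(1)\right).\tag{5.4}$$

This attains (5.3) on most of any cube. If $a_2\mu\gg a_1$, the helicity is exponentially large although the exponents are well separated.

### Periodic and steady flows

For periodic flows the peak stretching can be eliminated, if initial conditions are weighted by how much they stretch. Let $v$ be a smooth field on the $n$-torus with period one in time. Let $h$ be the topological entropy of $f=\varphi_{0,1}$, and take $t$ to be an integer. Define

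$$W_t=\prod_i(1+\sigma_i^2)^{1/2},\qquad d\nu_t=\frac{W_t\,d\xi}{\int W_t\,d\xi}.$$

The weight $W_t$ is comparable to $\max_{0\le k\le n}\|\wedge^kA\|$, the greatest expansion of a material element of any dimension. Kozlovski's theorem [13] states that

$$\int W_t\,d\xi=e^{ht+o(t)}.\tag{5.5}$$

**Theorem 2.** *For such a flow there are functions $\bar Q_t$ with $\int\bar Q_t\,d\nu_t\le e^{o(t)}$ and*

$$|H_{ijk}|\le\bar Q_t\,(\gamma_{ik}\bar\sigma_j+\gamma_{ij}\bar\sigma_k).\tag{5.6}$$

*Suppose also that $n=3$, that $v$ is steady, incompressible and nowhere zero, and that $h>0$. Then, for every $\varepsilon>0$, all three residuals are at most $e^{-(h-\varepsilon)t}$ outside a set of exponentially small $\nu_t$-measure.*

*Proof.* Fix $k$. Let $P=\wedge^kA/|\wedge^kA|$, where $|\cdot|$ is the Hilbert–Schmidt norm, and put

$$\Gamma_k=\sup_{w\neq0}\frac{|\partial_wP|}{(|w|^2+|Aw|^2)^{1/2}}.$$

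In the frozen singular bases, the off-diagonal entries of $\partial_wP$ equal those of $\partial_w(\wedge^kA)/|\wedge^kA|$. Only these entries were used in (2.9). So (5.6) holds with $\bar Q_t=C\sum_k\Gamma_k$.

To estimate $\Gamma_k$, we lift the dynamics to the unit sphere of matrices, much as it is lifted to the projective tangent bundle in Ref. 14:

$$\hat f(\xi,x,P)=\left(\xi,\ f(x),\ \frac{\wedge^kDf(x)\,P}{|\wedge^kDf(x)\,P|}\right).$$

Bowen's inequality [15] bounds the entropy of $\hat f$ by $h$ plus the supremum of the entropies of the spherical fibers. These fiber entropies vanish. Indeed, finitely many hyperplanes through the origin cut the sphere into cells of any prescribed small diameter. Their preimages under $t$ iterates are $O(t)$ hyperplanes, which determine only polynomially many cells.

Yomdin's theorem [8] states that, for a $C^\infty$ map of a compact manifold, the growth rate of the volume of a compact smooth submanifold is at most the entropy. Apply it to $\{(\xi,\xi,\mathrm{Id}/|\mathrm{Id}|)\}$. The volume element of the $t$th image is

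$$\det(\mathrm{Id}+A^TA+DP^TDP)^{1/2}\ge W_t\,\Gamma_k.$$

Thus $\int W_t\Gamma_k\,d\xi\le e^{ht+o(t)}$. Division by (5.5) proves the first assertion.

For the second, fix a small $\delta>0$. A steady flow carries $v$ to itself, so $A_s$ induces a map $B_s$ on vectors modulo $v$. Write $A_sw=p_s+c_sv$ with $p_s\perp v$. Since $|v|$ is bounded below, the variational equation gives $|\dot c_s|\le C|p_s|$. Integrating this, and also applying $\wedge^2A$ to $w\wedge v$, we find

$$\sigma_1\le Ct\max_{s\le t}\|B_s\|,\qquad\|B_t\|\le C\sigma_1\sigma_2.$$

For $s\ge(1-\delta)t$ we have $\|B_s\|\le e^{R\delta t}\|B_t\|$. If $\sigma_2<e^{-2R\delta t}$ and $t$ is large, the maximum must therefore occur before $(1-\delta)t$. In that case

$$W_t\le C\sigma_1\le Ct\sum_{0\le s\le(1-\delta)t}W_s,$$

with the sum over integers. By (5.5), such points have $\nu_t$-measure at most $e^{-\delta ht+o(t)}$.

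The same bound holds for $\{\sigma_2>e^{2R\delta t}\}$. The reversed flow has the same entropy, $\varphi_{0,t}$ carries $\nu_t$ to its weighted measure, and $\sigma_2$ is replaced by $1/\sigma_2$.

The sets $\{W_t<e^{(h-\delta)t}\}$ and $\{\bar Q_t>e^{\delta t}\}$ also have exponentially small measure. Outside these four sets, $|\lambda_2|\le2R\delta$, while $\lambda_1$ and $-\lambda_3$ are at least $h-O(\delta)$. Equation (5.6) then bounds each residual by $e^{-(h-O(\delta))t}$. ∎

The $ABC$ flow with amplitudes $5,2,2$ used in Ref. 2 has $|v|\ge1$. The second assertion applies to it provided its entropy is positive, which we do not prove here.

## VI. Discussion

Theorem 1 replaces the curvature hypothesis of Ref. 2, and the convergence and genericity assumptions of Refs. 3 and 4, by an inequality valid for every flow satisfying (2.1). It holds at each finite time and refers to ordinary volume in the space of initial conditions. A residual can exceed its linearized bound by a factor $L$ only on a set of volume at most $Ce^{\varepsilon t}/L$. The examples show that the dependence on peak stretching is necessary, and that the power of $L$ is optimal. They use linear strain on $\mathbb R^n$, and we have not shown that the thresholds of Sec. IV remain sharp for flows confined to a bounded region.

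On trajectories with convergent exponents, our Type I bound with $\lambda_k<0$ is $\max(\sigma_k,\sigma_k/\sigma_i)$, up to subexponential factors. It agrees with Thiffeault's predicted rate $\max(\sigma_k,\sigma_k^2/\sigma_i^2)$ when $\lambda_i\ge0$. For $\lambda_i<0$ and for the helicity, his predicted rates are faster than ours, and we make no claim to improve them on those trajectories. His helicity rate $(\sigma_2/\sigma_1)\max(\sigma_3,\sigma_2/\sigma_1)$ does not extend to general flows. Equation (5.4) with $\mu=1$ gives a helicity of order $\sigma_2/\sigma_1$ even though $M_j\asymp\bar\sigma_j$ for every $j$.

The results bear on two applications. Helicities of the characteristic directions enter the construction of transport barriers in aperiodic three-dimensional flows [16]. Equation (5.3) says when the helicity of $\hat{\mathbf u}$ is small at most points, so that its smallness alone cannot single out a barrier. In mixing problems, the length or area of an interface can be dominated by rare, strongly stretched trajectories, which almost-everywhere statements do not describe. Theorem 2 controls the constraints on the trajectories that carry the greatest expansion.
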